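\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\MW}{\operatorname{MW}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Mori dream elliptic surfaces with arbitrary fibers]{A Mori dream criterion for Jacobian elliptic surfaces with arbitrary fibers}
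\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi\colon X\to\PP^1$ be a complex Jacobian elliptic surface with $\chi=\chi(\OO_X)\ge3$, finite Mordell--Weil group, and fibers of arbitrary Kodaira types. We determine when the zero section and the fiber components generate the Mori cone, and we give a necessary and sufficient condition for the Mori dream property, both inside and outside this range. The criterion excludes only the surfaces with a fiber $I_n^*$, with $n\ge4\chi-1$ odd, and finitely many configurations with $\chi\le8$. It shows that the Mori dream property has three sources: the solvability of an explicit finite system of linear equations, a rational Mori dream quotient of the same Picard number, and one family of base changes. Sharp numerical criteria follow. For the excluded fibers $I_n^*$, we exhibit families in which the Mori dream property is equivalent to the solvability of a polynomial Pell equation.
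\end{abstract}

\maketitle

\section{Introduction}

A smooth projective surface with $q=0$ is a Mori dream space in the sense of Hu and Keel \cite{HK00} exactly when its Mori cone is rational polyhedral and its nef divisors are semiample \cite[Corollary~2.6]{AHL10}. These conditions are well understood for K3 surfaces \cite{AHL10} and for large classes of rational surfaces \cite{AL11,TVV11}. In Kodaira dimension one, the first examples are due to Laface, Li and Liu \cite{LLL26}, who asked for a classification.

Throughout, $\pi\colon X\to\PP^1$ is a relatively minimal Jacobian elliptic surface over $\mathbb C$, with zero section $C_0$, fiber class $F$, and $\chi=\chi(\OO_X)\ge3$. We assume that $\MW(\pi)$ is finite, which is necessary for the Mori dream property. The \emph{fibration cone} $\mathcal C_\pi$ is generated by $C_0$ and the components of the fibers.

Suppose for a moment that the reducible fibers have types $I_{n_1},\dots,I_{n_s}$. By \cite[Theorem~1.1]{LLL26}, one has $\mathcal C_\pi=\NE(X)$ if and only if $\sum\lfloor n_i^2/4\rfloor/n_i\le\chi$, and $X$ is a Mori dream surface if $\sum n_i\le2\chi+3$. For semistable fibrations, Laface and Li \cite{LL26a,LL26b} raised this bound to $2\chi+4$ and treated up to $2\chi+1$ fibers of type $I_2$. When $\mathcal C_\pi=\NE(X)$, they also found a sufficient nonvanishing condition and, if all $n_i$ are even, a numerical obstruction. For a single reducible fiber of any type, Li \cite{Li26} proved that $\mathcal C_\pi=\NE(X)$ if $\rho(X)\le\chi$.

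We allow all Kodaira types, and our main result makes no assumption on the Mori cone. We attach two numbers to each reducible fiber $G$:
\[
\begin{array}{c|ccccccc}
G&I_n&III&IV&I_n^*&IV^*&III^*&II^*\\ \hline
\delta(G)&\lfloor n^2/4\rfloor/n&1/2&2/3&1+n/4&4/3&3/2&1\\
d(G)&\lfloor n/2\rfloor&1&1&2+\lfloor n/2\rfloor&2&3&2
\end{array}
\]
Their sums over the reducible fibers are denoted by $\delta(\pi)$ and $d(\pi)$. Let $\iota$ be the fiberwise inversion. We call $G$ \emph{symmetric} if $\iota$ preserves each of its components. The symmetric types are $I_2$, $III$, $I_{2k}^*$, $III^*$ and $II^*$.

\begin{theorem}\label{cone-thm}
The following statements hold.
\begin{enumerate}
\item One has $\mathcal C_\pi=\NE(X)$ if and only if $\delta(\pi)\le\chi$.
\item The surface $X$ is a Mori dream surface in each of these cases:
\begin{enumerate}
\item $d(\pi)\le\chi+1$;
\item $\delta(\pi)\le\chi/2+1$;
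\item $\delta(\pi)\le\chi$ and every reducible fiber is symmetric.
\end{enumerate}
\end{enumerate}
\end{theorem}

Case (b) contains the range $\sum n_i\le2\chi+4$, and case (a) allows $\sum n_i$ to be as large as $3\chi+3$.

As in \cite{LLL26}, a \emph{selection} $S$ is a choice of one component in each reducible fiber. Let $H_S$ be the rational class with $H_S\cdot F=1$ that is orthogonal to $C_0$ and to the unselected components. In Section~\ref{trees} we attach to $S$ an explicit integer $m_S\ge2$. Consider the condition
\begin{equation}\label{N}\tag{N}
\text{for every $S$, some member of $|m_SH_S|$ does not contain $C_0$.}
\end{equation}
This is a variant of the nonvanishing condition of \cite{LL26b}, but the classes $H_S$ need not be nef here. It asks for the solvability of finitely many linear equations; see Remark~\ref{linear-rem}. We call $X$ \emph{exceptional} if one of the following holds:
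\begin{enumerate}
\item[(E1)] $\pi$ has a fiber $I_n^*$ with $n$ odd and $n\ge4\chi-1$;
\item[(E2)] $\chi\le8$, $\pi$ has a fiber $IV$ or $IV^*$, and $\chi<\delta(\pi)\le\chi+2/3$.
\end{enumerate}
No surface with $\delta(\pi)\le\chi$ is exceptional. Our main result is the following.

\begin{theorem}\label{main-thm}
Suppose that $X$ is not exceptional. Then $X$ is a Mori dream surface if and only if at least one of the following holds.
\begin{enumerate}
\item Condition \eqref{N} is satisfied.
\item Every reducible fiber is symmetric, and the rational surface $X/\iota$ is a Mori dream surface.
\item The surface has an equation $y^2+a(t)xy+y=x^3$ with $\deg a=\chi$, and the fiber at infinity, of type $I_{9\chi}$, is its only reducible fiber.
\end{enumerate}
Each condition is sufficient for exceptional surfaces as well. If $\delta(\pi)\le\chi$, then $X$ is a Mori dream surface if and only if \eqref{N} holds.
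\end{theorem}

The necessity comes from expansions along the zero section. On a Mori dream surface, the difference of two components exchanged by $\iota$ gives rise to a unit near $C_0$. The Taylor coefficients of its logarithm are binary forms of known degree, and each reducible fiber forces them to vanish to a known order. Multiplicative fibers are detected by the first coefficient, whereas the fibers $IV$ and $IV^*$ require the first four. The remaining configurations are ruled out by means of a second fibration.

In several cases the answer is purely numerical, for every $\chi\ge3$. In particular, the bound in Theorem~\ref{cone-thm}(2)(a) is optimal.

\begin{corollary}\label{sharp-cor}
Write $X$ as $y^2=x^3+Ax+B$.
\begin{enumerate}
\item Suppose that $\pi$ has a fiber $I_3$, or a fiber $I_n^*$ with $n<4\chi-1$ odd, or a fiber $IV^*$ at which $A$ vanishes to order exactly three. Then $X$ is a Mori dream surface if and only if $d(\pi)\le\chi+1$.
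\item If the reducible fibers are $s$ fibers of type $IV$, then $X$ is a Mori dream surface if and only if $2s\le3\chi+1$.
\end{enumerate}
\end{corollary}

When all fibers are reduced, the second alternative of Theorem~\ref{main-thm} can be decided explicitly.

\begin{theorem}\label{two-thm}
Let $\chi\ge4$. Suppose that the reducible fibers lie over $t_1,\dots,t_s\in\mathbb A^1$ and have type $I_2$ or $III$. Let $x_i$ be the $x$-coordinate of the singular point of the Weierstrass fiber over $t_i$. Then $X$ is a Mori dream surface if and only if either $s\le2\chi+4$, or there are polynomials $p\ne0$ and $q$ with
\[
\deg p\le1,\qquad \deg q\le2\chi+1,\qquad p(t_i)x_i=q(t_i)\quad(1\le i\le s).
\]
\end{theorem}

The exclusion of (E1) is necessary, because a criterion of a different nature appears there.

\begin{theorem}\label{Pell-thm}
Let $0\le g\le(\chi-1)/2$, and let $X$ be given by
\[
y^2=x^3+a_2(t)x^2+a_4(t)x+a_6(t),
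\]
where $\deg a_2=2\chi-1$, $\deg a_4\le\chi+g$, and $a_6$ is squarefree of degree $2g+2$. The fiber at infinity has type $I^*_{6\chi-5-2g}$.
\begin{enumerate}
\item If the affine surface is smooth and $\MW(\pi)$ is finite, then $X$ is a Mori dream surface if and only if $p^2-a_6q^2=1$ has a solution in $\mathbb C[t]$ with $q\ne0$.
\item For every $a_6$, these two hypotheses hold if $a_2$ is monic and $(a_2,a_4)$ is very general.
\end{enumerate}
\end{theorem}

For $g=1$ the Pell equation is solvable exactly when a certain point of an elliptic curve is torsion. Hence the Mori dream surfaces and the other surfaces are both Zariski dense among the members with finite Mordell--Weil group, and no constructible condition separates them. This happens already for $\chi=3$ and a single fiber $I_{11}^*$. A similar torsion phenomenon occurs for the surfaces of \cite{LN26}.

These results fall short of a complete classification in two respects.

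\begin{problem}
Decide the Mori dream property for the remaining exceptional surfaces, and make Theorem~\ref{main-thm}(2) explicit in the cases not covered by Theorems~\ref{cone-thm} and~\ref{two-thm}.
\end{problem}

Section~\ref{Pre} collects the general tools. Section~\ref{cone-sec} studies condition \eqref{N} and proves Theorem~\ref{cone-thm}. The obstructions are computed in Section~\ref{obs-sec}. Theorems~\ref{main-thm}, \ref{two-thm} and~\ref{Pell-thm} are proved in Sections~\ref{main-sec}, \ref{two-sec} and~\ref{Pell-sec}.

\section{Preliminaries}\label{Pre}

\subsection{Mori dream surfaces}
The Mori dream property passes to images under surjective morphisms \cite{Oka16}. A nef divisor of Iitaka dimension one on a surface with $q=0$ is semiample \cite[Lemma~5.1.2.2]{ADHL15}. For big divisors we use the block theorem \cite[Proposition~5.1.2.5]{ADHL15} in the following form.

\begin{proposition}\label{block-prop}
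The stable base locus of a nef and big divisor $D$ is a union of connected components of its null locus. A component $Z$ does not occur if $\OO_W(D)$ is torsion for every effective divisor $W$ supported on $Z$. In particular, no $ADE$ configuration of $(-2)$-curves occurs.
\end{proposition}

The next lemma is well known; for its first part see also \cite{FPP26}.

\begin{lemma}\label{move-lem}
On a smooth Mori dream surface the following statements hold.
\begin{enumerate}
\item If $H$ is the fiber class of a fibration, then the fiber components span $H^\perp$.
\item Let $Z$ be a connected union of curves which is negative definite or is the support of an effective nef divisor of square zero. A $\mathbb Q$-divisor $D$ orthogonal to the components of $Z$ is $\mathbb Q$-linearly equivalent to one whose support misses $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class $H$ spans an extremal ray of the nef cone. The dual face of the effective cone is a facet and is generated by curves. This proves (1).

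Suppose that $Z$ is negative definite. Add to an ample divisor an effective $\mathbb Q$-divisor supported on $Z$, so that the sum $M$ is orthogonal to $Z$. Then $M$ and $M+\epsilon D$ are nef for small rational $\epsilon$. Being semiample, they have representatives that miss $Z$.

In the other case $Z$ supports a fiber of a fibration. By (1), $D$ is equivalent to a combination of fiber components. The part supported on $Z$ is orthogonal to $Z$. It is therefore a multiple of the fiber and can be moved.
\end{proof}

\subsection{Jacobian elliptic surfaces}
We write the minimal Weierstrass equation as
\[
y^2=Q(x)=x^3+Ax+B,
\]
where $A$ and $B$ are binary forms of degrees $4\chi$ and $6\chi$, and $x,y$ have weights $2\chi,3\chi$. The function $z=x/y$ is a local equation of $C_0$. It satisfies $\iota^*z=-z$ and
\begin{equation}\label{z-eq}
z^2x=z^3y=1-Az^4+O(z^6).
\end{equation}
A rational function that is regular near $C_0$ has an expansion $\sum\beta_kz^k$, where $\beta_k$ is a binary form of degree $k\chi$. When we work near one fiber, $t$ is a local parameter on the base and $v$ is the order in $t$.

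We use the following facts from \cite{SS19}. The quotient of $\Pic(X)=\NS(X)$ by the trivial lattice, which is generated by $C_0$ and the fiber components, is $\MW(\pi)$. Torsion sections are pairwise disjoint, and they inject into the component group of any additive fiber. By the height formula, the local contributions of a nonzero torsion section add up to $2\chi$. The contribution of $G$ is at most $\delta(G)$, and it equals $k(n-k)/n$ for the $k$-th component of $I_n$.

\begin{lemma}\label{count-lem}
Let $X$ be a Mori dream surface and $\varphi\ne\pi$ a fibration. For a fiber $G$ of $\pi$, let $h_G$ be the number of its components not contracted by $\varphi$. For a fiber $\Phi$ of $\varphi$, let $h_\Phi$ be the number of its components not contracted by $\pi$. Then
\[
\sum_G(h_G-1)\le\sum_\Phi(h_\Phi-1).
\]
\end{lemma}

\begin{proof}
Let $H$ be the fiber class of $\varphi$, and let $G$ have $n_G$ components. Then $\dim H^\perp=1+\sum(n_G-1)$. By Lemma~\ref{move-lem}(1), this space is spanned by $H$, by the $\sum(n_G-h_G)$ curves contracted by both maps, and by $h_\Phi-1$ further components of each $\Phi$.
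\end{proof}

\subsection{Branches and trees}\label{trees}
Let $G$ be a reducible fiber with identity component $\Theta$. A \emph{branch} of $G$ is either empty or a connected proper union $Z_G$ of components that contains $\Theta$. Let $\varpi_G$ be the $\mathbb Q$-divisor supported on $Z_G$ such that $C_0+\varpi_G$ is orthogonal to $Z_G$. It is the fundamental weight of the root system $Z_G$ at the node $\Theta$, so its coefficients are positive. Put $\delta(Z_G)=\varpi_G\cdot C_0$.

The inverse Cartan matrices give $\delta(Z_G)=ab/(a+b)$ for the $a$-th node of $A_{a+b-1}$. They give $l/4$ for a short arm of $D_l$, and $1$ for the end of its long arm. For $E_6$ and $E_7$ the values are $4/3$ and $3/2$.

For a component $T\subset G$, let $Z_T$ be the largest branch not containing $T$. If $T\ne\Theta$, then $Z_T$ occurs in the following list.
\[
\begin{array}{c|l}
I_n,\ III,\ IV& A_{n-1},\ A_1,\ A_2\text{, respectively}\\
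I_n^*&A_1,\ D_l\ (3\le l\le n+4,\text{ short arm}),\ D_{n+4}\ (\text{long arm})\\
IV^*&A_1,\ A_2,\ A_5,\ E_6\\
III^*&A_1,\ A_2,\ A_3,\ A_5,\ A_7,\ D_6,\ E_7\\
II^*&A_1,\dots,A_5,\ A_7,\ A_8,\ D_8
\end{array}
\]
In the last three rows, $\Theta$ is the end of the chain or of a longest arm. It follows that $\delta(G)=\max_T\delta(Z_T)$. We also record that
\begin{equation}\label{dd-eq}
\tfrac12d(G)\le\delta(G)\le\tfrac23d(G),\qquad 2\delta(G)<d(G)+1.
\end{equation}
The first inequality is an equality exactly for the symmetric fibers and for $I_{2k}$. The second is an equality exactly for $I_3$, $IV$ and $IV^*$.

A \emph{tree} $Z$ is the union of $C_0$ and one branch $Z_G$ of each reducible fiber. Set
\[
\delta(Z)=\sum_G\delta(Z_G),\qquad H_Z=C_0+\sum_G\varpi_G+(\chi-\delta(Z))F.
\]
Then $H_Z$ is orthogonal to $Z$, and $H_Z^2=\chi-\delta(Z)$. If $\delta(Z)\le\chi$, then $H_Z$ is effective and nonnegative on its components. It is therefore nef, and $Z$ satisfies the hypothesis of Lemma~\ref{move-lem}(2).

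Let $m(Z)$ be the least integer $m\ge2$ for which all $m\varpi_G$ are integral. A selection $S$ defines the tree $Z$ with branches $Z_T$, for $T\in S$. Then $H_S=H_Z$, and we put $m_S=m(Z)$.

\begin{lemma}\label{nu-lem}
Let $Z_G$ be a nonempty branch and $k\ge1$. The leading coefficients of the functions $h_k(t)z^k+O(z^{k+1})$ holomorphic near $Z_G$ form an ideal $(t^{\nu_G(k)})$, and
\[
\nu_G(k)\le(k+1)\delta(Z_G).
\]
If $G$ is symmetric and $Z_G=Z_T$, then $\nu_G(2)\le d(G)$. For $A_2\subset IV$ and $E_6\subset IV^*$, one has $\nu_G(k)=d(G)\lceil2k/3\rceil$.
\end{lemma}

\begin{proof}
The divisor of such a function is $kC_0+V+\Gamma$, where $V$ is supported on $Z_G$ and $\Gamma\ge0$ has no component in $Z_G$. Thus $kC_0+V$ is nonpositive on every component of $Z_G$. Conversely, every integral $V$ with this property occurs with $\Gamma\cap C_0=\varnothing$, because nef divisors on the resolution of a rational singularity are free \cite[Theorem~12.1]{Lip69}.

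The smallest such $V$ is $k\varpi_G+\varpi'$, where $\varpi'$ is the zero or minuscule weight congruent to $-k\varpi_G$ modulo roots. Hence $\nu_G(k)=k\delta(Z_G)+\varpi'\cdot C_0$. The inverse Cartan matrices show that $\varpi'\cdot C_0\le\delta(Z_G)$. They give $\nu_G(2)=\lceil2\delta(Z_G)\rceil$ for the listed branches of symmetric fibers, and they give the last formula.
\end{proof}

For an empty branch we put $\nu_G(k)=0$.

\section{The fibration cone and proof of Theorem~\ref{cone-thm}}\label{cone-sec}

\subsection{The dual cone}
We argue as in \cite[Proposition~4.1]{LLL26}. A class is determined by its intersections with $C_0$ and the fiber components. The classes $D\in\mathcal C_\pi^\vee$ with $D\cdot F=1$ and $D\cdot C_0=0$ form a product of simplices, whose vertices are the $H_S$. Therefore $\mathcal C_\pi^\vee$ is generated by $F$ and the classes $H_S$.

\begin{proof}[Proof of Theorem~\ref{cone-thm}(1)]
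The equality $\mathcal C_\pi=\NE(X)$ means that every $H_S$ is nef. We have seen that this holds if $\delta(\pi)\le\chi$. Otherwise some $H_S$ has square $\chi-\delta(\pi)<0$.
\end{proof}

\subsection{The nonvanishing condition}

\begin{remark}\label{linear-rem}
Let $f$ be a weighted form of weight $m\chi$ in the base coordinates and in $x,y$. It defines the divisor
\[
\dv(f)+mC_0+m\sum_G\bigl(\varpi_G-\delta(Z_G)G\bigr)\sim_{\mathbb Q}mH_S,
\]
and all members of $|mH_S|$ arise in this way. The unselected components are negative definite and orthogonal to this divisor. So the divisor is effective as soon as
\begin{equation}\label{linear-eq}
\operatorname{ord}_T(f)\ge m\mu_T\,\delta(Z_T)\qquad(T\in S),
\end{equation}
where $\mu_T$ is the multiplicity of $T$. Thus \eqref{N} asks for a solution of \eqref{linear-eq} with $m=m_S$ and $z^mf=1$ on $C_0$. These are linear equations in the coefficients of $f$.
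\end{remark}

\begin{proposition}\label{suff-prop}
If \eqref{N} holds, then $X$ is a Mori dream surface.
\end{proposition}

\begin{proof}
Choose $\Gamma_S\in|m_SH_S|$ not containing $C_0$. Let $D\in\mathcal C_\pi^\vee$ be nonnegative on the components of all $\Gamma_S$. Then $D$ is nonnegative on $F$ and on every $H_S$, so $D\in\mathcal C_\pi$. Thus $D$ is effective and nonnegative on its own components, and hence nef. This describes $\Nef(X)$ by finitely many rational inequalities.

Let $D$ be a nef divisor that is not proportional to $F$. As an element of $\mathcal C_\pi$, it has an effective $\mathbb Q$-representative whose only horizontal component is $C_0$. As an element of $\mathcal C_\pi^\vee$, it has one that does not contain $C_0$. Hence $\kappa(X,D)\ge1$, and the stable base locus contains no horizontal curve. If $D$ is not big, it is therefore semiample. If $D$ is big, Proposition~\ref{block-prop} applies.
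\end{proof}

\begin{proposition}\label{eff-prop}
Let $Z$ be a tree with $\delta(Z)\le\chi$, and put $m=m(Z)$. Some member of $|mH_Z|$ does not contain $C_0$ in each of the following cases:
\begin{enumerate}
\item the same is true for some positive multiple of $mH_Z$;
\item $\sum_G\nu_G(k)\le k\chi+1$ for $1\le k\le m-2$;
\item $\iota(Z)=Z$, and the inequality in (2) holds for all even $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Contract the branches to rational double points. Call the resulting surface $\bar X$, and let $C\simeq\PP^1$ be the image of $C_0$. Then $mH_Z$ is the pullback of the Cartier divisor $H=mC+lF$, where $l=m(\chi-\delta(Z))\ge0$.

Relative Kawamata--Viehweg vanishing \cite[Theorem~1-2-5]{KMM87} gives $R^1\pi_*\OO_{\bar X}(C)=0$. Moreover $\pi_*\OO_{\bar X}(C)=\OO_{\PP^1}$. Hence $H^1(\bar X,\OO(C+lF))=0$, and every section of $H$ on the subscheme $W=(m-1)C$ extends to $\bar X$. It suffices to lift the generator of $H|_C\simeq\OO_C$ to $W$.

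In case (1), $H|_W$ is torsion. The logarithm identifies the kernel of $\Pic(W)\to\Pic(C)$ with a vector space, so $H|_W$ is trivial.

For the other cases, filter $H|_W$ by the order of vanishing along $C$. By Lemma~\ref{nu-lem}, the $k$-th quotient is $\OO_{\PP^1}(k\chi-\sum_G\nu_G(k))$ for $1\le k\le m-2$. In case (2) these sheaves have no $H^1$. In case (3) we pass to the eigensheaf of $\iota$ that surjects onto $H|_C$, which involves only the even $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cone-thm}(2)]
In all three cases $\delta(\pi)\le\chi$. By Proposition~\ref{suff-prop}, it suffices to apply Proposition~\ref{eff-prop} to the tree $Z$ of each selection. Put $\nu(k)=\sum_G\nu_G(k)$.

(a) Lemma~\ref{nu-lem} and \eqref{dd-eq} give $\nu(1)\le d(\pi)\le\chi+1$ and
\[
\nu(k)\le\tfrac23(k+1)(\chi+1)=k\chi+2-\tfrac13(k-2)(\chi-2).
\]
The required inequality can fail only if $k=2$ and $\delta(Z_G)=\frac23d(G)$ for all $G$. Then every branch is $A_2$ or $E_6$. So $m(Z)=3$, and the value $k=2$ is not needed.

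(b) Here
\[
\nu(k)\le\tfrac12(k+1)(\chi+2)=k\chi+2-\tfrac12(k-1)(\chi-2).
\]
By (a) we may assume $d(\pi)=2\delta(\pi)=\chi+2$. The inequality can fail only if $k=1$ and $\delta(Z_G)=\delta(G)=\frac12d(G)$ for all $G$. In that case $m(Z)=2$.

(c) The tree is invariant, and $\nu(2j)\le j\nu(2)\le j\,d(\pi)\le2j\chi$.
\end{proof}

\section{Obstructions from asymmetric fibers}\label{obs-sec}

\subsection{Quartic models}
Let $G$ be a reducible fiber. Using the local normal forms from Tate's algorithm \cite[Chapter~5]{SS19}, we choose $x_0\in\mathbb C\{t\}$ as follows.
\begin{itemize}
\item For $I_n$, take the zero of $Q'$ with $v(Q(x_0))=n$.
\item For $I_n^*$ with $n$ odd, take the zero of $Q'$ with $v(Q(x_0))=n+3$.
\item For $IV$, $IV^*$ and $II^*$, take $x_0=0$.
\item For the other types, take a root of $Q$ with $v(Q'(x_0))=d(G)$.
\end{itemize}
In all cases $v(Q'(x_0))\ge d(G)$ and $v(Q(x_0))\ge2d(G)$. For $1\le e\le d(G)$, the substitution $x=x_0+t^e\lambda$, $y=t^ew$ gives
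\begin{equation}\label{quartic-eq}
w^2=t^e\lambda^3+3x_0\lambda^2+t^{-e}Q'(x_0)\lambda+t^{-2e}Q(x_0).
\end{equation}
We regard this as a double cover of the product of a disc with $\PP^1_\lambda$, branched also along $\lambda=\infty$. By minimality, $t^2$ does not divide the right-hand side, so the cover is normal. Its dualizing sheaf is generated by $dt\wedge d\lambda/w=dt\wedge dx/y$, which is regular on $X$. Hence the cover has only rational double points, and $X$ is its minimal resolution over the disc.

The preimage in $X$ of the point $t=0$, $\lambda=\infty$ is an $\iota$-invariant branch. We call it the branch of \emph{level} $e$, and we let level $0$ mean the empty branch. Put
\[
\xi=\frac{t^e}{x-x_0}=t^ez^2+O(z^4),\qquad \eta=w\xi^2=t^ez+O(z^3).
\]
Near the branch one has $\dv(\xi)=2(C_0+\varpi_G)$. Thus $2\varpi_G$ is integral and $\delta(Z_G)=e/2$. The functions holomorphic near the branch form the ring $\mathbb C\{t,\xi\}\oplus\mathbb C\{t,\xi\}\eta$. Consequently, every such function $\sum h_kz^k$ satisfies
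\begin{equation}\label{level-eq}
t^e\mid h_1,h_2,\qquad h_1=0\ \Rightarrow\ t^{2e}\mid h_3,\qquad h_2=0\ \Rightarrow\ t^{2e}\mid h_4.
\end{equation}

Suppose that $G$ has type $I_n$ and $2e<n$, or that $G$ is additive and asymmetric and $e=d(G)$. Then the right-hand side of \eqref{quartic-eq} is a nonzero square modulo $t$. So the central fiber consists of two lines $L^+$ and $L^-$ exchanged by $\iota$. They are the only components of $G$ outside the branch that meet it.

\subsection{The obstructions}
We call $G$ \emph{trigonal} if it has type $IV$, or if it has type $IV^*$ and $v(A)\ge4$. At a trigonal fiber, $v(B)=2d(G)\le v(A)$.

\begin{proposition}\label{obs-prop}
Let $X$ be a Mori dream surface and $G$ an asymmetric fiber.
\begin{enumerate}
\item If $G$ has type $I_n$, then $d(\pi)\le\chi+d(G)$.
\item If $G$ has type $I_n^*$ with $n<4\chi-1$, or has type $IV^*$ and is not trigonal, then $d(\pi)\le\chi+1$.
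\item If $G$ is trigonal, then $2d(\pi)\le3\chi+d(G)$. If moreover $d(\pi)>\chi$, then some form of degree $3\chi$ is congruent to $\sqrt B$ modulo $t^{2d(G)}$ at $G$, and vanishes to order at least $2d(G')$ at every other reducible fiber $G'$.
\end{enumerate}
\end{proposition}

When all reducible fibers have type $I_{2k}$ and $\delta(\pi)\le\chi$, part (1) is due to Laface and Li \cite[Theorem~1.4(d)]{LL26a}.

\begin{proof}
Give $G$ the level $e=1$ in case (1), and the level $e=d(G)\le2\chi$ otherwise. Choose levels for the other fibers so that the sum of all levels is
\[
E=\min\{2\chi,\ d(\pi)-d(G)+e\}.
\]
The resulting tree $Z$ is invariant, and $\delta(Z)=E/2\le\chi$.

Add to $L^+-L^-$ a $\mathbb Q$-divisor supported on $Z_G$, so that the sum $D$ is orthogonal to $Z_G$. Then $\iota^*D=-D$. Hence $D$ does not involve $\Theta$ and is orthogonal to $Z$. By Lemma~\ref{move-lem}, there is a rational function $\phi$ whose divisor near $Z$ is a positive multiple of $D$. Replacing $\phi$ by $\phi/\iota^*\phi$, we obtain
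\[
\log\phi=\beta_1z+\beta_3z^3+\cdots.
\]
At each fiber other than $G$, this series satisfies \eqref{level-eq} for the level of that fiber.

In case (1) one has $Z_G=\Theta$, and $\phi|_\Theta$ is a nonzero power of a coordinate on $\Theta\simeq\PP^1$. So $\beta_1$ does not vanish at $G$. Counting its zeros gives $E-1\le\chi$. Since $\chi+1<2\chi$, this proves (1).

In the other cases we compare $\phi$ with an explicit local function. Put $\gamma=\sqrt{Q(x_0)}$, which has order $e$, and $\ell=\gamma+\alpha(x-x_0)$, where $\alpha$ is as follows.
\[
\begin{array}{c|c|c}
G&\alpha&y^2-\ell^2\\ \hline
\text{trigonal}&0&x(x^2+A)\\
IV^*,\ v(A)=3&A/(2\gamma)&x^2(x-\alpha^2)\\
I_n^*&\gamma/(x_0-x_1)&(x-x_1)(x-x_0)(x-x_0-2\alpha^2)
\end{array}
\]
Here $x_1$ is the root of $Q$ with $v(x_0-x_1)=1$. In the last two rows, $v(\alpha)=e-1\ge1$.

Let $\phi_0=(y+\ell)/(y-\ell)$. In the third row, the zeros of numerator and denominator along $x=x_1$ cancel. The table shows that all horizontal zeros and poles of $\phi_0$ meet the central fiber at finite values of $\lambda$, and hence miss $Z_G$. Moreover, $\phi_0$ has a pole on one of the lines $L^\pm$ and a zero on the other. Thus its divisor near $Z_G$ is a nonzero multiple of $D$. It follows that $\log\phi-c\log\phi_0$ satisfies \eqref{level-eq} at $G$, for some $c\ne0$.

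In case (2) one has $\log\phi_0=2\alpha z+O(z^3)$. So $\beta_1$ has order exactly $e-1$ at $G$, and again $E-1\le\chi$.

In case (3) one has $\log\phi_0=2\gamma z^3+O(z^5)$, so $\beta_1$ has at least $E$ zeros. We may assume $d(\pi)>\chi$, and then $\beta_1=0$. Hence $\beta_3\equiv2c\gamma\pmod{t^{2e}}$ at $G$, and $\beta_3$ vanishes to at least twice the level at the other fibers. In particular $\beta_3\ne0$, and $2E-e\le3\chi$. This forces $E<2\chi$, so $E=d(\pi)$. Both assertions follow.
\end{proof}

\subsection{Trigonal fibers}
Let $G$ be trigonal, put $d=d(G)$, and let $\gamma\equiv\sqrt B\pmod{t^{2d}}$. On the trisection $y=\gamma$ one has $x^3+Ax+B-\gamma^2=0$, so $\lambda=x/t^d$ is bounded. The trisection therefore meets $G$ only in one of the lines, say $L^+$, and the sign of $\sqrt B$ determines which one. We call $Z_{L^+}$ a \emph{full} branch. It has type $A_2$ or $E_6$, and near it
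\begin{equation}\label{full-eq}
\dv(y-\gamma)=-3(C_0+\varpi_G)+2dG.
\end{equation}
Indeed, both sides are orthogonal to the branch, and neither involves $\Theta$.

In particular, $t^{2d}/(y-\gamma)=t^{2d}z^3+O(z^6)$ is holomorphic near the branch. A multiple of it can be used to remove the cubic term of any function of order three. By Lemma~\ref{nu-lem}, every function $\sum h_kz^k$ holomorphic near a full branch therefore satisfies
\begin{equation}\label{full2-eq}
t^d\mid h_1,\qquad h_1=0\ \Rightarrow\ t^{2d}\mid h_2,\qquad h_1=h_2=0\ \Rightarrow\ t^{3d}\mid h_4.
\end{equation}

\begin{lemma}\label{trig-lem}
Suppose that all reducible fibers are trigonal. Suppose also that, for every choice of local square roots, some form $\gamma$ of degree $3\chi$ satisfies $\gamma\equiv\sqrt B\pmod{t^{2d(G)}}$ at every $G$. Then \eqref{N} holds.
\end{lemma}

\begin{proof}
Given $S$, choose the signs so that each selected component lies on the shortest path from $\Theta$ to $L^+$. By \eqref{full-eq}, the orders of $y-\gamma$ along this path are $0,2$ for $IV$, and $0,3,6,5,4$ for $IV^*$. These are exactly the numbers $3\mu_T\delta(Z_T)$. So the powers of $y-\gamma$ solve \eqref{linear-eq} for every $m$ divisible by $3$.

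If $3\nmid m_S$, then all branches are empty or of type $A_1$. Since $B$ has $2d(G)$ zeros at each $G$, there may be many such branches, so we use $x$ instead of $y-\gamma$. Here $m_S=2$, and the selected nonidentity components are the neighbors of $\Theta$ in fibers $IV^*$. On these $x$ has order $2$, so $f=x$ solves \eqref{linear-eq}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sharp-cor}]
Both necessity statements follow from Proposition~\ref{obs-prop}. Sufficiency in (1) is Theorem~\ref{cone-thm}(2)(a). In (2), the congruences of Lemma~\ref{trig-lem} impose $2s\le3\chi+1$ conditions, which can be met by interpolation. We conclude by Proposition~\ref{suff-prop}.
\end{proof}

\section{Beyond the fibration cone: proof of Theorem~\ref{main-thm}}\label{main-sec}

In the first two subsections, $X$ is a nonexceptional Mori dream surface with $\delta(\pi)>\chi$ and at least one asymmetric fiber. By \eqref{dd-eq}, one has $2d(\pi)>3\chi$, and so $d(\pi)>\chi+1$. By Proposition~\ref{obs-prop}(2), every asymmetric fiber is trigonal or multiplicative.

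\subsection{Surfaces with a trigonal fiber}

\begin{proposition}\label{trig-prop}
If $\pi$ has a trigonal fiber, then all its reducible fibers are trigonal and \eqref{N} holds.
\end{proposition}

\begin{proof}
By Proposition~\ref{obs-prop}(3), one has $2d(\pi)=3\chi+\varepsilon$ with $\varepsilon\in\{1,2\}$, and there is no fiber $IV$ if $\varepsilon=2$. Thus $\delta(\pi)\le\chi+2/3$. Since $X$ is not exceptional, $\chi\ge9$. Moreover,
\begin{equation}\label{defect-eq}
\sum_G\bigl(2d(G)-3\delta(G)\bigr)<\varepsilon,
\end{equation}
and all summands are nonnegative.

\emph{Step 1: there is no fiber $I_n$ with $n\ge3$.} For such a fiber, Proposition~\ref{obs-prop}(1) gives $d:=d(G)\ge(\chi+\varepsilon)/2$, so $d\ge4+\varepsilon$. Its summand in \eqref{defect-eq} is at least $d(d-1)/(2d+1)>\varepsilon$, which is impossible.

Let $a$ and $b$ be the sums of $d(G)$ over the trigonal and the symmetric fibers. Then $a+b=d(\pi)$, and \eqref{defect-eq} reads $b<2\varepsilon$. Suppose that $b>0$.

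\emph{Step 2: every symmetric fiber $G_0$ has type $II^*$.} We build a tree $Z$. Give $G_0$ the level $\min\{d(G_0),2\}$. Give levels to the other symmetric fibers so that all these levels add up to $b'=\min\{b,2\}$. Give the level $d(G)$ to $\varepsilon+1-b$ of the trigonal fibers, and let $l$ be the sum of their levels. Take full branches in the remaining trigonal fibers.

For $(\varepsilon,b)=(1,1)$ one has $l\in\{1,2\}$. For $(\varepsilon,b)=(2,1),(2,2),(2,3)$ one has $l=4,2,0$. In each case
\[
\delta(Z)=\chi+\tfrac16(2\varepsilon-4b+3b'-l)\le\chi,
\]
and, because $\chi\ge9$,
\begin{equation}\label{count-eq}
a>\chi,\qquad 2a-l\ge3\chi-4>2\chi,\qquad 3a-l+b'\ge\tfrac92\chi-4>4\chi.
\end{equation}

The nef class $H_Z$ is semiample. So some $mH_Z$ has a section $f$ without zeros on $Z$. View $f$ as a weighted form with $z^mf=1$ on $C_0$, and put
\[
\Lambda=\tfrac1m\log(z^mf)-\tfrac13\log(z^3y)=\sum_{k\ge1}\beta_kz^k.
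\]
Near a full branch, $f^3/(y-\gamma)^m$ is a unit by \eqref{full-eq}. Since $\log(1-\gamma/y)=-\gamma z^3+O(z^6)$, the forms $\beta_1,\beta_2,\beta_4$ satisfy \eqref{full2-eq} there. Near a branch of level $e\ge1$, the function $f^2/(x-x_0)^m$ is a unit. By \eqref{z-eq}, the series
\begin{equation}\label{sym-eq}
\Lambda+\tfrac12x_0z^2+\bigl(\tfrac14x_0^2+\tfrac16A\bigr)z^4
\end{equation}
satisfies \eqref{level-eq} there. At a trigonal fiber, $x_0=0$ and $t^{2d(G)}\mid A$.

The trigonal fibers thus give $a$ zeros of $\beta_1$, so $\beta_1=0$ by \eqref{count-eq}. They then give $2a-l$ zeros of $\beta_2$, so $\beta_2=0$. Finally, they give $3a-l$ zeros of $\beta_4$.

Consider a symmetric fiber of level $e\ge1$. From $\beta_2=0$ we get $t^e\mid x_0$, and hence $t^e\mid A$ and $t^{2e}\mid B$. Also $x/(x-x_0)=1+t^{-e}x_0\xi$ is a unit near the branch, so we may replace $x_0$ by $0$ in \eqref{sym-eq}. This gives $\beta_4\equiv-A/6\pmod{t^{2e}}$. The symmetric fibers therefore supply $b'$ further zeros of $\beta_4$, and $\beta_4=0$ by \eqref{count-eq}.

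We conclude that $t^{2e}$ divides both $A$ and $B$ at $G_0$, where $e=\min\{d(G_0),2\}$. The only symmetric type with this property is $II^*$.

\emph{Step 3: there is no fiber $II^*$.} Otherwise $\varepsilon=b=2$ and $\MW(\pi)=0$. The tree of Step 2 has $\delta(Z)=\chi$ and $m(Z)=6$. It has at least one branch $E_6$, and its branch in the fiber $II^*$ is $D_8$. By Proposition~\ref{eff-prop}(1), the system $|6H_Z|$ has two disjoint members. So $Z$ supports a fiber of a fibration $\varphi$ whose fibers have degree at most $6$ over the base of $\pi$.

Let $\Gamma\ne C_0$ be a $\pi$-horizontal component of a fiber of $\varphi$. It misses $Z$. In the fiber $II^*$ it meets only a component of multiplicity two, so $k=\Gamma\cdot F$ is even. Write $\Gamma\sim kC_0+V+jF$, with $V$ integral and supported on the reducible fibers. In a fiber with a branch $E_6$, we may assume that $V$ does not involve the simple component $L^+$. There $V=k\varpi_G$, so $3\mid k$.

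Hence $k=6$, and $h_\Phi=1$ for every fiber $\Phi$ of $\varphi$. But $h_G=2$ for the fiber $IV^*$ of level two. This contradicts Lemma~\ref{count-lem}.

Therefore $b=0$. Signed sums of the forms given by Proposition~\ref{obs-prop}(3) satisfy the hypothesis of Lemma~\ref{trig-lem}, so \eqref{N} holds.
\end{proof}

\subsection{Surfaces without trigonal fibers}

\begin{proposition}\label{mult-prop}
If $\pi$ has no trigonal fiber, then $X$ is as in Theorem~\ref{main-thm}(3).
\end{proposition}

\begin{proof}
There are at most two asymmetric fibers. Indeed, adding three inequalities from Proposition~\ref{obs-prop}(1) would give $2d(\pi)\le3\chi$. Each of them has $\delta(G)<d(G)/2+1/4$. Hence $d(\pi)\ge2\chi$, and equality requires a fiber $I_n$ with $n$ odd.

Choose an asymmetric fiber $G$ of type $I_n$, with $n$ odd if possible. Give every other reducible fiber $G'$ the level $d(G')$. These levels add up to at most $\chi$. Give $G$ the level $e$ that brings the total to $2\chi$. Then $0<2e<n$.

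The resulting tree $Z$ has $\delta(Z)=\chi$ and $m(Z)=2$. By Proposition~\ref{eff-prop}, the system $|2H_Z|$ defines a fibration whose fibers have degree at most two over the base of $\pi$. Since $h_G=2$, Lemma~\ref{count-lem} yields a fiber containing two distinct sections. They are of the form $R$ and $-R$, and they miss $Z$. Thus $2R\ne0$, and $R$ meets no identity component of a reducible fiber.

The fibers other than $G$ contribute at most $2\chi/3$ to the height formula. So $n/4\ge4\chi/3$ and $d(G)>\chi$. By Proposition~\ref{obs-prop}(1), all the other reducible fibers are symmetric, and hence they contribute at most $\chi/2$. Every nonzero section therefore has contribution at least $3\chi/2$ at $G$. In particular, $\MW(\pi)$ embeds in $\mathbb Z/n$.

A nonzero element of $2\MW(\pi)$ meets the identity components of the symmetric fibers. Its component in $G$ thus satisfies $k(n-k)/n=2\chi$, and this equation has at most two solutions. So either $n=8\chi$ and $\MW(\pi)=\mathbb Z/4$, or $n=9\chi$ and $\MW(\pi)$ has order $3$ or $6$. Order $6$ is impossible, since a generator would have contribution $5\chi/4$ at $G$.

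Suppose that $\MW(\pi)=\mathbb Z/4$. No symmetric additive fiber admits a section of order four, so the other reducible fibers have type $I_2$. Number the components $T_j$ of $G$ cyclically, so that $C_0$ meets $T_0$ and $R$ meets $T_{2\chi}$. The height formula for $R$ shows that there are $\chi$ fibers $I_2$. The divisor
\[
H=C_0+R+\sum_{-\chi<j<3\chi}\min\{\chi,\ \chi+j,\ 3\chi-j\}\,T_j
\]
is orthogonal to its components and disjoint from its translate by $2R$. By the Hodge index theorem, the two divisors are linearly equivalent. They define a fibration whose fibers have degree at most two over the base of $\pi$. It contracts no component of a fiber $I_2$. Since $\pi$ has only four sections, Lemma~\ref{count-lem} gives $\chi\le2$, a contradiction.

Thus $\MW(\pi)=\mathbb Z/3$. Now $R\in2\MW(\pi)$ would meet the identity component of any symmetric fiber, so $G$ is the only reducible fiber. A section of order three gives an equation $y^2+a_1xy+a_3y=x^3$, in which every zero of $a_3$ supports a reducible fiber. Placing $G$ at infinity, we obtain the stated form.
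\end{proof}

\subsection{Sufficiency}

\begin{proposition}\label{nine-prop}
The surfaces in Theorem~\ref{main-thm}(3) are Mori dream surfaces.
\end{proposition}

\begin{proof}
Let $Y$ be the rational elliptic surface $y^2+sxy+y=x^3$, which has a fiber $I_9$ at infinity. The substitution $s=a(t)$ gives a morphism $X\to Y$. Over each node of the fiber $I_9$ this morphism is toric, since there $X$ is the resolution of $uu'=\tau^\chi$.

Blow up nodes of the fiber repeatedly, until every component of $I_{9\chi}$ dominates a curve on the resulting surface $Y'$. Let $\Delta\sim-K_{Y'}$ be the reduced fiber at infinity, and let $X'$ be the normalization of $Y'$ in $\mathbb C(X)$. Then $X'\to X$ is a birational morphism, and each component of $\Delta$ has irreducible preimage in $X'$. The space $\Pic(X)_{\mathbb Q}$ is spanned by $C_0$ and the components of $I_{9\chi}$. Its pullback to $X'$ is therefore contained in the pullback of $\Pic(Y')_{\mathbb Q}$. So $\Nef(X)$ is a rational linear section of $\Nef(Y')$, and it suffices to show that $Y'$ is a Mori dream surface.

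The components of $\Delta$ span the orthogonal complement of the fiber class. By adjunction, a horizontal negative curve is a $(-1)$-curve meeting $\Delta$ once. The component that it meets determines its class up to a multiple of the fiber, and its square then determines the class. Hence there are finitely many negative curves.

Any other extremal ray of $\NE(Y')$ is nef, and it is nonnegative on $K_{Y'}$ by the cone theorem. A nef class of degree zero on $\Delta$ is a multiple of the fiber. So $\NE(Y')$ is rational polyhedral. Finally, a nef divisor of degree at least two on $\Delta$ is base point free \cite[Theorem~III.1]{Har97}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
If all reducible fibers are symmetric, then $\iota$ acts trivially on $\NS(X)$. The finite map $X\to X/\iota$ then identifies the nef cones and the semiample cones. So one surface is a Mori dream surface if and only if the other is. Together with Propositions~\ref{suff-prop} and~\ref{nine-prop}, this proves sufficiency.

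Conversely, let $X$ be a nonexceptional Mori dream surface. If $\delta(\pi)\le\chi$, then every $H_S$ is nef and hence semiample, and Proposition~\ref{eff-prop}(1) gives \eqref{N}. If $\delta(\pi)>\chi$, then either all reducible fibers are symmetric, or one of Propositions~\ref{trig-prop} and~\ref{mult-prop} applies.
\end{proof}

\section{Fibers with two components}\label{two-sec}

\begin{lemma}\label{ten-lem}
The blow-up of $\PP^2$ at ten distinct smooth points of an irreducible singular cubic is not a Mori dream surface.
\end{lemma}

\begin{proof}
Suppose that it is. The strict transform $C\sim-K$ of the cubic has square $-1$. By Lemma~\ref{move-lem}(2), the restriction map $\psi\colon K^\perp\to\Pic^0(C)$ has finite image. This image is a cyclic group $\mathbb Z/M$, and $M\ge10$ because the points are distinct.

Write $K^\perp=U\oplus E_8(-1)$, with a hyperbolic basis $e_1,e_2$ of $U$. The primitive isotropic vectors $f_\lambda=e_1+\frac12|\lambda|^2e_2+\lambda$, for $\lambda\in E_8$, generate $K^\perp$. By the Chinese remainder theorem, some $\psi(f_\lambda)$ generates $\mathbb Z/M$. After changing the decomposition, we may therefore assume $\psi(e_2)=1$.

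Write $\psi|_{E_8}=\langle\lambda_0,\cdot\rangle$. Then, for a constant $c$ and all $\lambda,\mu\in E_8$,
\[
\psi(f_\lambda)=c+\tfrac12|\lambda+\lambda_0|^2,\qquad \psi(\mu+\langle\lambda,\mu\rangle e_2)=\langle\lambda+\lambda_0,\mu\rangle.
\]
The vector $\mu+\langle\lambda,\mu\rangle e_2$ is orthogonal to $f_\lambda$, and $E_8$ has primitive vectors of every positive even norm. So some $f=f_\lambda$ satisfies $\psi(f)=0$ and $\psi(f^\perp\cap K^\perp)=\mathbb Z/M$.

Reflections in $(-2)$-curves preserve $\psi$. We may thus assume that $f$ lies in the closed positive cone and is nonnegative on the $(-2)$-curves. Every other negative curve $E\ne C$ is a $(-1)$-curve. For such a curve $(E+C)^2=0$. Hence $f\cdot E=f\cdot(E+C)\ge0$, with equality only if $E+C$ is proportional to $f$. Thus $f$ is nef.

By Lemma~\ref{move-lem}(1), the $(-2)$-curves orthogonal to $f$ generate a root sublattice $R$ of rank eight in $(f^\perp\cap K^\perp)/\mathbb Zf\simeq E_8(-1)$. The quotient by $R$ surjects onto $\mathbb Z/M$. But it has exponent at most six, by the classification of the root sublattices of $E_8$ (see \cite[Chapter~8]{SS19}).
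\end{proof}

\begin{proof}[Proof of Theorem~\ref{two-thm}]
Put $n=2\chi$. The quotient $Y=X/\iota$ is the blow-up of $\mathbb F_n$ at the points $(t_i,x_i)$, and we must decide when it is a Mori dream surface. Let $\sigma$ be the negative section and $E_i$ the exceptional curves. If $s\ge n+5$, the polynomials $p,q$ exist exactly when $N=\sigma+(n+1)F-\sum E_i$ is effective.

If $N$ is effective, then $-K_Y=N+\sigma+F$ is big. If $s\le n+4$, then $-K_Y-(1-2/n)\sigma$ has square $n+4+4/n-s>0$ and positive degree on $F$, so $-K_Y$ is again big. In both cases $Y$ is a Mori dream surface by \cite{TVV11}.

Suppose now that $s\ge n+5$ and that $N$ is not effective. The pair $(p,q)$ has $n+4$ coefficients. After contracting suitable $E_i$, we may therefore assume that $s=n+5$ and that $N$ is still not effective.

Contract the curves $F-E_i$. We obtain a surface $\mathbb F_r$ on which the image $\bar\sigma$ of $\sigma$ has square $5$, and $N$ is the pullback of $\bar\sigma-4F$. As this class is not effective, $r=1$. So $\bar\sigma$ is the strict transform of an irreducible plane cubic under the blow-up of its double point. The surface $Y$ is obtained by blowing up $s$ distinct points of $\bar\sigma$, of which at most two lie over the double point. Since $s-2\ge11$, it dominates a surface as in Lemma~\ref{ten-lem}. Hence $Y$ is not a Mori dream surface.
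\end{proof}

\section{Large additive fibers and the Pell equation}\label{Pell-sec}

We keep the notation of Theorem~\ref{Pell-thm}, and put $e=3\chi-1-g$ and $r=\chi-1-g$. Note that $r\ge\max\{g,1\}$. With $\tau=1/t$, $\tilde x=\tau^{2\chi}x$ and $\tilde y=\tau^{3\chi}y$, the equation at infinity is
\[
\tilde y^2=\tilde x^3+\tau b_2\tilde x^2+\tau^{e+1}b_4\tilde x+\tau^{2e}b_6,
\]
where $b_2$ and $b_6$ are units. So the fiber $G$ at infinity has type $I^*_{2e-3}$ and $d(G)=e$. Its quartic models can be centered at $\tilde x=0$.

\subsection{The criterion}
Assume that the affine surface is smooth and that $\MW(\pi)$ is finite. The closure $\Gamma$ of $\{x=0\}$ is the smooth curve $y^2=a_6$ of genus $g$. It misses $C_0$. By the model of level $e$, it meets $G$ transversally at its two points at infinity $P^\pm\in L^\pm$. Adjunction gives $\Gamma^2=-2r$ and $-\Gamma|_\Gamma\sim r(P^++P^-)$. By Abel's classical observation, the Pell equation is solvable if and only if $P^+-P^-$ is torsion.

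\begin{lemma}\label{tail-lem}
Let $K$ be $\Gamma$ or $C_0$. Attach to $K$, at a single point, a tail of one of the following kinds:
\begin{itemize}
\item a chain of components of $G$, attached at one end, and possibly continued by $C_0$ at the other end if $K=\Gamma$;
\item a configuration $D_l$ in $G$, attached at the end of its long arm.
\end{itemize}
Then the union is negative definite, and $\Pic^0(W)\simeq\Pic^0(K)$ for every divisor $W\ge K$ supported on it.
\end{lemma}

\begin{proof}
Contracting the tail raises $K^2\le-2$ by at most one, which proves negative definiteness. By the exponential sequence, it remains to show that $H^1(\OO_W)\simeq H^1(\OO_K)$. By induction, it suffices to find, whenever $W>K$, a curve $C\le W-K$ with $H^1(\OO_C(C-W))=0$.

Suppose that no curve of the tail will do. Write $W=bK+W'$, where $W'$ is supported on the tail. Then $W\cdot C\ge0$ for every $(-2)$-curve $C$ of the tail. If $C_0$ occurs in $W'$ with coefficient $c\ge1$, its neighbor has coefficient at least $\chi(c-1)+2\ge2c$. So we may compute on the tail as if $C_0$ were a $(-2)$-curve.

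It follows that $W'\le b\varpi$, where $\varpi$ is the fundamental weight at the node adjacent to $K$. The coefficient $w$ of that node in $W'$ is therefore at most $b$. If $W'\ne0$, then $0\le W\cdot W'\le bw-2$. Hence $b\ge2$ in every case.

We take $C=K$. For $K=C_0$, the bundle $\OO_K(K-W)$ has degree $(b-1)\chi-w\ge0$. For $K=\Gamma$, say with the tail attached at $P^-$, it is given by the divisor
\[
(b-1)r(P^++P^-)-wP^-\ \ge\ r(P^++P^-)-2P^-.
\]
The right-hand side is nonspecial. This is clear if $g=0$. If $g\ge1$, then $r\ge g$ and Serre duality bound its $h^1$ by $h^0(P^--P^+)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Pell-thm}(1)]
If $X$ is a Mori dream surface, apply Lemma~\ref{move-lem}(2) to $\Gamma$ and $L^+-L^-$. It shows that $P^+-P^-$ is torsion.

Assume conversely that $P^+-P^-$ is torsion. The model of level $2\chi$ shows that $x\colon X\to\PP^1$ is a morphism. Its fiber $\Phi_\infty$ is supported on $C_0$ and the branch $D_{4\chi}$. Let $T_0$ be the component of $G$ adjacent to this branch. The remaining components of $G$, together with $\Gamma$, support the fiber $\Phi_0$.

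Let $\mathcal C$ be the cone generated by $C_0$, $\Gamma$ and the components of $G$. These $\rho(X)+1$ generators satisfy the single relation $\Phi_0\sim\Phi_\infty$. Hence an extremal class $D$ of $\mathcal C^\vee$ is positive either on $T_0$ alone, or on exactly one component $T$ of $\Phi_\infty$ and one component $T'$ of $\Phi_0$. In the first case $D$ is a multiple of $\Phi_0$. If $(T,T')=(C_0,\Gamma)$, then $D$ is a multiple of $F$.

In the remaining cases, let $Z$ be a connected component of the union of the generators orthogonal to $D$. One of the following holds.
\begin{enumerate}
\item[(i)] $Z$ is a proper part of $G$.
\item[(ii)] $Z$ is a proper part of $\Phi_0$ or $\Phi_\infty$, and it meets only one of $T,T'$.
\item[(iii)] $Z$ contains $T_0$ and at least one of $\Gamma$, $C_0$.
\end{enumerate}
In case (iii), $Z$ can contain $\Gamma$ only if $T'=L^\pm$. It can contain $C_0$ only if $T$ is the simple component of $G$ nearest to $\Theta$, other than $\Theta$ itself. So $Z$ is as in Lemma~\ref{tail-lem}.

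In all three cases $Z$ is negative definite, and hence $D^2>0$. Thus $\mathcal C^\vee$ lies in the closed positive cone, and duality gives $\mathcal C^\vee\subset\mathcal C$. Every element of $\mathcal C^\vee$ is therefore nef. So $\NE(X)=\mathcal C$, and the sets $Z$ above are the connected components of the null loci.

It remains to check the condition of Proposition~\ref{block-prop}. Case (i) is clear. In case (ii), write $D$ in terms of the generators. Subtract a multiple of $\Phi_0-\Phi_\infty$ to remove whichever of $T,T'$ meets $Z$. The part supported on $Z$ is then orthogonal to $Z$, so it is zero, and the new representative misses $Z$.

In case (iii), write $D$ in terms of $C_0$ and the components of $G$. If $\Gamma\subset Z$, then $D|_\Gamma$ is a rational multiple of $P^+-P^-$ and is torsion. Otherwise $K=C_0$ is rational. In both cases Lemma~\ref{tail-lem} applies. Hence all extremal nef classes are semiample.
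\end{proof}

\begin{remark}
For $S=\{L^+\}$ one has $4H_S\sim2\Gamma+L^--L^+$. This divisor is supported on $\Phi_0$ and has a negative coefficient, so no multiple of it is linearly equivalent to an effective divisor. Thus these surfaces satisfy none of the alternatives of Theorem~\ref{main-thm}.
\end{remark}

\subsection{Existence}

\begin{proof}[Proof of Theorem~\ref{Pell-thm}(2)]
We use the classical monodromy argument of Lefschetz. Fix $a_6$, and let $\mathcal U$ be the affine space of pairs $(a_2,a_4)$ with $a_2$ monic. The type of the fiber at infinity is constant on $\mathcal U$.

The affine branch curves $x^3+a_2x^2+a_4x+a_6=0$ are smooth along $x=0$, since $a_6$ is squarefree. On $\{x\ne0\}$ they form a dense open subset of a very ample linear system. So the general affine surface is smooth. By biduality, if the singular members fill a hypersurface, then its general point corresponds to a single ordinary node.

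As $\mathcal U$ is simply connected, the monodromy on $H^2(X,\mathbb Z)$ is generated by reflections in vanishing cycles $\theta$. These have square $-2$ and are orthogonal to the trivial lattice. For a very general member, $\NS(X)$ is stable under monodromy. If one of the reflections acted nontrivially on it, then $\theta$ would be algebraic. But the orthogonal complement of the trivial lattice in $\NS(X)$ is, up to sign, the narrow Mordell--Weil lattice, whose nonzero vectors have norm at least $2\chi$ \cite[Chapter~6]{SS19}. So the monodromy is trivial on $\NS(X)$. Since a section is determined by its class, every section of the geometric generic member is defined over $\mathbb C(\mathcal U)$.

In the ring $\mathbb C[\mathcal U][t,x,y]/(y^2-x^3-a_2x^2-a_4x-a_6)$, the element $x$ is prime. After inverting $x$, we can eliminate the constant term of $a_4$, and we obtain a localized polynomial ring. By Nagata's criterion the ring is factorial. The affine coordinate ring of the generic fiber over $\mathbb C(\mathcal U)(t)$ is a localization of it, and its class group is the group of sections. Hence $\MW(\pi)=0$.
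\end{proof}

\end{document}
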